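\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Refine}{\textnormal{\textsc{Refine}}}
\newcommand{\Order}{\textnormal{\textsc{Order}}}

\title{Biclique decompositions from greedy refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardinal, McCarty, and Yuditsky proved that an $n$-vertex graph of neighborhood complexity $O(m^d)$ has a biclique decomposition of size $O(n^{2-1/d}\log n)$ if $d>1$ and $O(n\log^2 n)$ if $d=1$, and that a randomized algorithm finds one in time $O(n^2\log n)$. We give a short proof from first principles. A greedy partition refinement, analyzed by double counting, replaces the packing lemma, the reweighting method, and the spanning tree computation. The resulting algorithm is deterministic, and the size for $d=1$ drops to $O(n\log^2 n/\log\log n)$.
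\end{abstract}

\section{Introduction}

A dense graph can often be stored in little space by listing complete bipartite subgraphs, or \emph{bicliques}, in place of edges. Such a list is a \emph{biclique decomposition} of $G=(V,E)$ if each edge occurs in exactly one of its members, and its \emph{size} is the total number of vertex occurrences. Small decompositions exist when few adjacency patterns appear on any set of vertices. This is measured by the \emph{neighborhood complexity}
\[
\eta_G(m)=\max_{S\subseteq V,\ |S|=m}\bigl|\{N(x)\cap S: x\in V\}\bigr|\qquad(1\le m\le |V|),
\]
where $N(x)$ is the open neighborhood of $x$.

We reprove the main theorem of Cardinal, McCarty, and Yuditsky~\cite{CMY26} in a slightly stronger form.

\begin{theorem}\label{thm:main}
Given only an $n$-vertex graph $G$, one can compute deterministically, in time $O(n^2\log n)$, a biclique decomposition whose size is
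\begin{itemize}
\item $O(n^{2-1/d}\log n)$ whenever $\eta_G(m)\le cm^d$ for constants $c>0$ and $d>1$,
\item $O(n\log^2 n/\log\log n)$ whenever $\eta_G(m)\le cm$ for a constant $c>0$.
\end{itemize}
\end{theorem}

In~\cite{CMY26} the algorithm is randomized and the second bound is $O(n\log^2 n)$. The proof there orders the vertices so that each neighborhood consists of few intervals, and turns the intervals into bicliques. It imports the existence of the ordering from Welzl's theorem~\cite{W88,CW89} and its linear variant~\cite{BDSZ25}, whose sharp forms combine iterative reweighting with Haussler's packing lemma~\cite{H95}. A separate argument computes an ordering from a randomized approximation of a minimum spanning tree~\cite{KLP26}.

We keep the passage through an ordering, but use none of these tools, nor any other outside result. The ordering comes from one rule: if a neighborhood is far from being a union of parts of the current partition, split the parts along it. Lemma~\ref{lem:refine} shows that the rule is seldom applied, and this gives both existence and the algorithm. For $d>1$ our ordering is a logarithmic factor worse than Welzl's. We win this factor back by forming the bicliques in a large base instead of base two.

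\paragraph{Applications.}
The change of base can also be applied to Welzl's ordering. For $d>1$ it then gives decompositions of size $O(n^{2-1/d})$, which is optimal for integer $d$. Section~\ref{sec:applications} records this and its consequence for the Zarankiewicz problem. The proof of Theorem~\ref{thm:main} is independent of that section.

\paragraph{Historical remarks.}
Before~\cite{CMY26}, Krapivin, Przybocki, Sanhueza-Matamala, and Subercaseaux~\cite{KPSS25} had obtained size $O(n^{2-1/(d+1)})$. Two recent constructions of orderings are close to ours. Dreier and Kuske~\cite{DK26} repeatedly contract classes of twins determined by a random sample. For $d=1$ they obtain $O(\log^2 n)$ intervals per neighborhood, and $O(\log n)$ with a refined sampling scheme. Csik\'os and Mustafa~\cite{CM26} refine a partition along random sets drawn according to multiplicative weights. They too avoid the packing lemma, but for $d=1$ their crossing bound is $O(\log^2 n)$ already for a matching. Bonnet, Duron, Pilipczuk, Soko{\l}owski, and Toru\'nczyk~\cite{BDPST26} compute a different compact representation in deterministic quadratic time for $d=1$, relying on the packing lemma.

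\section{Small decompositions from greedy refinement}

Given an ordering of $V$, each neighborhood splits into maximal intervals. The \emph{contiguity} of the ordering is the largest number of these intervals in a single neighborhood. We first convert an ordering into bicliques, then construct an ordering of small contiguity, and finally bound the running time. We assume that $G$ has an edge and is stored as an adjacency matrix.

\subsection{Bicliques from orderings of small contiguity}

Let $f(x)=x/\log(x+1)$. This function is increasing for $x>0$, since $\log(x+1)$ is concave and vanishes at $0$.

\begin{lemma}\label{lem:bicliques}
From an ordering of contiguity $\ell$, one can compute in time $O(n^2)$ a biclique decomposition in which each vertex occurs $O(f(\ell)\log n)$ times.
\end{lemma}

\begin{proof}
Name the vertices $0,\dots,n-1$ in order, and set $b=\lceil\sqrt{\ell+1}\,\rceil$ and $h=\lfloor\log_b n\rfloor+1$. As $1\le\ell<n$, we have $b^2=O(\ell)$ and $h=O(\log n/\log(\ell+1))$. For $0\le j<h$, call a nonempty interval $[p,q)$ of vertices \emph{basic of level $j$} if $b^j$ divides $p$ and $q$, and $q-p\le b^{j+1}$. A given vertex lies in at most $b^2$ basic intervals of each level, since there are at most $b$ choices for each endpoint.

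Any interval can be cut into at most $2h$ basic ones, in rounds $j=0,1,\dots$. At the start of round $j$, the remaining interval $[p,q)$ has endpoints divisible by $b^j$. If $q-p\le b^{j+1}$, it is basic or empty, and we stop. Otherwise we round $p$ up and $q$ down to multiples of $b^{j+1}$, which cuts off at most two basic intervals. Since $b^h>n$, we stop by round $h-1$.

For each vertex $v$, cut $N(v)\cap[0,v)$ in this way into at most $2h\ell$ basic intervals, the \emph{pieces} of $v$. For each interval $I$ that occurs as a piece, output the biclique between $I$ and
\[
R_I=\{v: I\text{ is a piece of }v\}.
\]
All of $R_I$ lies to the right of $I$, so an edge $uv$ with $u<v$ is covered exactly once, through the piece of $v$ containing $u$. Each vertex lies in at most $b^2h$ sets $I$ and $2h\ell$ sets $R_I$, and $(b^2+2\ell)h=O(f(\ell)\log n)$.

Storing the sets $R_I$ in a table indexed by the endpoints of $I$, we spend time $O(n^2+nf(\ell)\log n)$. This is $O(n^2)$ because $f(\ell)\le f(n)$.
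\end{proof}

\paragraph{Remarks.}
With dyadic intervals, this is the construction of~\cite[Section~2.1]{CMY26}, which gives $O(\ell\log n)$ occurrences. Storing more intervals in order to use fewer levels is a classical tradeoff in range searching; see Bentley and Maurer~\cite{BM80}.

\subsection{Orderings of graphs with small neighborhood complexity}

Let $\mathcal P$ be a partition of a nonempty set $U\subseteq V$. The \emph{error} of a vertex $v\in V$ is
\[
e(v,\mathcal P)=\sum_{X\in\mathcal P}\min\bigl\{|X\cap N(v)|,\ |X\setminus N(v)|\bigr\}.
\]
This is the least number of insertions and deletions that turn $N(v)\cap U$ into a (possibly empty) union of parts. In particular, refining $\mathcal P$ never increases an error. For an integer $k\ge1$, consider the following procedure.

\begin{quote}
$\Refine(U,k)$. Start with $\mathcal P=\{U\}$ and $S=\emptyset$, and visit each $v\in V$ once, in a fixed order. If $e(v,\mathcal P)\ge k$, add $v$ to $S$ and replace every part $X$ by $X\cap N(v)$ and $X\setminus N(v)$, discarding empty sets.
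\end{quote}

Write $H_k=1+\frac12+\dots+\frac1k$. The key lemma holds in every graph.

\begin{lemma}\label{lem:refine}
When $\Refine(U,k)$ ends, every vertex of $V$ has error less than $k$, and $|S|\le |U|H_k/k$.
\end{lemma}

\begin{proof}
Just after $v$ is visited, its error is zero if $v\in S$ and less than $k$ otherwise. It does not increase later.

A \emph{split} is the replacement of one part by two nonempty sets, and its \emph{value} is the size of the smaller set. For each $j\ge 1$, at most $|U|/j$ splits have value at least $j$. Indeed, the nonnegative quantity $\sum_{X\in\mathcal P}\max\{|X|-j,0\}$ starts below $|U|$, never increases, and drops by $j$ at each such split.

The values of the splits made by a vertex of $S$ add up to its error at that moment, hence to at least $k$. They still add up to at least $k$ if each value is capped at $k$. Therefore
\[
k|S|\le\sum_{\text{splits }\sigma}\min\{\operatorname{value}(\sigma),k\}
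=\sum_{j=1}^k\bigl|\{\sigma:\operatorname{value}(\sigma)\ge j\}\bigr|
\le |U|H_k.\qedhere
\]
\end{proof}

We now order the vertices recursively.

\begin{quote}
$\Order(U)$. If $|U|=1$, return its only ordering. Otherwise run $\Refine(U,k)$ for $k=1,2,4,\dots$ until it produces at most $|U|/2$ parts. Let $U'$ consist of one representative of each part. Compute $\Order(U')$, and replace each representative by its whole part, listed in any order.
\end{quote}

Denote the last value of $k$ tried by $k(U)$. No error exceeds $|U|/2$, so any $k>|U|/2$ produces a single part. Thus the search ends, with $k(U)\le|U|$.

\begin{theorem}\label{thm:order}
Suppose that $\eta_G(m)\le cm^d$ for constants $c>0$ and $d\ge1$. Then $\Order(V)$ has contiguity $O(n^{1-1/d}\log n)$.
\end{theorem}

\begin{proof}
Consider a call $\Order(U)$ with $|U|\ge2$. For $A\subseteq V$, let $\ell(A)$ and $\ell'(A)$ count the maximal intervals of $A\cap U$ in $\Order(U)$ and of $A\cap U'$ in $\Order(U')$, respectively. Inserting or deleting one element changes either count by at most one. By Lemma~\ref{lem:refine}, for each $v\in V$ there is a union of parts $W$ that differs from $N(v)\cap U$ in fewer than $k(U)$ elements. The parts are intervals arranged in the order of their representatives, so $\ell(W)=\ell'(W)$. Hence
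\[
\ell(N(v))\le \ell(W)+k(U)=\ell'(W)+k(U)\le \ell'(N(v))+2k(U).
\]
The contiguity of $\Order(V)$ is therefore at most $1+2\sum_i k(U_i)$, where $V=U_0,U_1,\dots$ are the sets of size at least two in the recursion. Note that $|U_i|\le n/2^i$.

To bound $k(U)$, suppose that $k(U)>1$ and put $k=k(U)/2$. Then $\Refine(U,k)$ produced more than $|U|/2\ge1$ parts, so its set $S$ is nonempty. Vertices in different parts have different neighborhoods in $S$. By Lemma~\ref{lem:refine},
\[
\frac{|U|}2<\eta_G(|S|)\le c\left(\frac{|U|H_k}{k}\right)^{d},
\qquad\text{and so}\qquad
k<(2c)^{1/d}\,|U|^{1-1/d}H_k.
\]
If $d>1$, then $H_k\le1+\ln n$ gives $k(U_i)=O((n/2^i)^{1-1/d}\log n)$, and this geometric series sums to $O(n^{1-1/d}\log n)$. If $d=1$, then $H_k\le2\sqrt k$ gives $k<16c^2$. In this case the sum has at most $\log_2 n$ terms, each of them $O(1)$.
\end{proof}

\paragraph{Remarks.}
Repeatedly halving the ground set is standard in this subject~\cite{W88,CW89}. Passing to representatives of twin classes, at a cost of $O(k)$ intervals for a neighborhood approximated within $k$ elements, is the scheme of Dreier and Kuske~\cite{DK26}. Csik\'os and Mustafa~\cite{CM26} also charge crossings to the progress of a refinement. The sum defining the error occurs in the usual proof of the packing lemma~\cite[Chapter~5]{M99}, and charging a split to its smaller side goes back at least to Hopcroft~\cite{H71}.

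Hopcroft's argument would give Lemma~\ref{lem:refine} with $\log_2|U|$ in place of $H_k$, which is too weak for $d=1$. What we add is the greedy threshold rule and the cap at $k$ in its analysis. The cap makes the loss independent of $|U|$, so a constant threshold suffices when $d=1$.

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\Order(V)$, read its contiguity $\ell$ off the adjacency matrix, and apply Lemma~\ref{lem:bicliques}. No step needs to know $c$ or $d$.

With the parts stored as lists, computing one error and splitting the parts take time $O(|U|)$. So $\Refine(U,k)$ takes time $O(n|U|)$, and it is run at most $1+\log_2 n$ times for each $U_i$. Since $\sum_i|U_i|\le2n$, the total time is $O(n^2\log n)$.

The size of the decomposition is $O(nf(\ell)\log n)$. As $f$ is increasing, Theorem~\ref{thm:order} gives $f(\ell)=O(n^{1-1/d})$ for $d>1$, and $f(\ell)=O(\log n/\log\log n)$ for $d=1$. Both bounds follow.
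\end{proof}

\paragraph{Remarks.}
For $d=1$, only $O(1)$ values of $k$ are tried for each $U_i$, so the same algorithm runs in time $O(n^2)$.

\section{Applications}\label{sec:applications}

We close with two consequences of Lemma~\ref{lem:bicliques}. Unlike Theorem~\ref{thm:main}, they use the sharp form of Welzl's theorem, which we state for graphs as in~\cite[Section~2.2]{CMY26}.

\begin{theorem}[\cite{W88,CW89,H95}]\label{thm:welzl}
For constants $c>0$ and $d>1$, every $n$-vertex graph with $\eta_G(m)\le cm^d$ has an ordering of contiguity $O(n^{1-1/d})$.
\end{theorem}

\subsection{Decompositions of optimal size}

\begin{corollary}\label{cor:optimal}
For constants $c>0$ and $d>1$, every $n$-vertex graph with $\eta_G(m)\le cm^d$ has a biclique decomposition of size $O(n^{2-1/d})$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:bicliques} to the ordering of Theorem~\ref{thm:welzl}, for which $f(\ell)=O(n^{1-1/d}/\log n)$.
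\end{proof}

For each integer $d\ge2$, this matches the lower bound $\Omega(n^{2-1/d})$ of~\cite[Section~3.1]{CMY26}.

\subsection{The Zarankiewicz problem}

Fox, Pach, Sheffer, Suk, and Zahl~\cite{FPSSZ17} proved the next bound for fixed $t$. The deduction below is that of~\cite[Section~3.1]{CMY26}, where the result carries an additional factor $\log n$.

\begin{corollary}
For constants $c>0$ and $d>1$, every $n$-vertex graph with $\eta_G(m)\le cm^d$ and no $K_{t,t}$ subgraph has $O(t\,n^{2-1/d})$ edges, with an implied constant independent of $t$.
\end{corollary}

\begin{proof}
Each biclique $B$ has a side with fewer than $t$ vertices, so $|E(B)|\le t|V(B)|$. Sum over the decomposition of Corollary~\ref{cor:optimal}.
\end{proof}

\end{document}
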